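\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[Rational homology spheres that bound orientably]{Arithmetic hyperbolic rational homology $3$--spheres that bound orientable hyperbolic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arithmetic hyperbolic rational homology $3$--spheres that are the totally geodesic boundary of an orientable hyperbolic $4$--manifold, which can be chosen compact or cusped. Their number grows at least exponentially with the volume. The main tool is a cut-and-paste relation for geometric cobordism.
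\end{abstract}

\maketitle

\section{Introduction}

A closed connected orientable hyperbolic $3$--manifold $M$ \emph{bounds geometrically} if it is isometric to the totally geodesic boundary of a finite volume hyperbolic $4$--manifold $W$. Long and Reid \cite{LR1} observed that this is a strong restriction: if $W$ is compact and oriented, then the $\eta$--invariant of $M$ equals $-\sigma(W)$, and so is an integer. Many examples are nevertheless known, see \cite{CK, KMT, KRS, LR2, MZ}.

The usual way to fill a given $M$ is to find a $4$--manifold with two boundary components isometric to $M$, and to close one of them by a free involution. The result is orientable only if the involution reverses orientation. By the Lefschetz formula such an involution forces $b_1(M)$ to be odd, so it never exists on a rational homology sphere.

Ferrari, Kolpakov and Reid \cite{FKR} used orientation--preserving involutions to show that infinitely many arithmetic rational homology $3$--spheres bound compact hyperbolic $4$--manifolds, and that infinitely many bound cusped ones. Their $4$--manifolds are non--orientable, and they left open whether an orientable one can occur. We know of no example in the later literature. The first two results of this paper settle the question. Let $D$ be the regular right--angled dodecahedron, of volume $4.3062\ldots$

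\begin{theoremx}\label{A}
For every integer $n\geq 2$ there is an arithmetic hyperbolic rational homology $3$--sphere of volume $32n\Vol(D)$ that is the totally geodesic boundary of infinitely many compact \emph{orientable} hyperbolic $4$--manifolds. Moreover, there are at least $\kappa\, 4^n/n$ pairwise non--isometric such spheres, where $\kappa>0$ is a constant.
\end{theoremx}

\begin{theoremx}\label{B}
Each of the spheres constructed for Theorem \ref{A} is also the totally geodesic boundary of infinitely many cusped \emph{orientable} hyperbolic $4$--manifolds of finite volume.
\end{theoremx}

The proofs replace the free involution by relations in a cobordism group. In \S\ref{criterion} we attach a class $[M]$ to every closed oriented manifold tessellated by copies of $D$. The class vanishes exactly when $M$ bounds a compact oriented manifold tessellated by right--angled $120$--cells.

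\begin{theoremx}\label{C}
Let $X_0,X_1$ and $K_0,K_1$ be oriented dodecahedral manifolds whose boundaries are identified with a tessellated surface $\Sigma$ and with $-\Sigma$, respectively. Then
\[
[X_0\cup K_0]+[X_1\cup K_1]=[X_0\cup K_1]+[X_1\cup K_0].
\]
\end{theoremx}

This is a hyperbolic counterpart of the controlled cut-and-paste (SKK) relation of \cite{KKNO}. The same method controls finite covers.

\begin{theoremx}\label{D}
Let $M'\to M$ be a regular cover of degree $m$ between closed connected oriented dodecahedral manifolds. If the deck group is solvable, then $24([M']-m[M])=0$. If $m$ is prime to $6$, then $[M']=m[M]$, and $M'$ bounds a compact orientable hyperbolic $4$--manifold whenever $M$ does.
\end{theoremx}

For Theorem \ref{A} we start with a manifold that has a free orientation--reversing involution, and modify it in two places in the same way. By Theorem \ref{C} the two modifications cancel in the cobordism group. On the other hand, they kill the first rational homology. The homology computation fits in three short tables and needs no computer.

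We use several established tools: colourings of right--angled polytopes \cite{DJ, KMT}, their rational cohomology \cite{CP, ST}, convex hulls in right--angled tessellations \cite{ALR, Scott}, and Martelli's device of placing $120$--cells over a dodecahedral manifold \cite{Mar}. Colourings were applied to rational homology spheres in \cite[\S 7]{FKR}. In \S\ref{parity} we give a parity obstruction which explains why colourings alone do not yield Theorem \ref{A}.

We do not obtain a characterisation. In particular, we do not know whether every dodecahedral rational homology sphere with integral $\eta$--invariant bounds a compact orientable manifold. Our spheres lie in one commensurability class and, unlike the towers of \cite{FKR}, have bounded injectivity radius.

\section{Dodecahedral manifolds}\label{prelim}

Cohomology is taken with rational coefficients throughout.

\subsection{Tessellations}

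Let $\Lambda$ be the symmetry group of the tessellation of $\HH^3$ by copies of $D$. It is the cocompact arithmetic Coxeter group $[5,3,4]$ (see \cite[Chapter 13]{MR}). The reflection group $W_D$ of $D$ has index $120$ in $\Lambda$.

A \emph{dodecahedral manifold} is a compact hyperbolic $3$--manifold tessellated by copies of $D$. It may be disconnected, and it may have totally geodesic boundary made of faces. An \emph{isomorphism} between such manifolds, or between open subsets of them, is an isometry given locally by elements of $\Lambda$. A closed connected dodecahedral manifold has the form $\HH^3/\Gamma$ with $\Gamma$ of finite index in $\Lambda$, so it is arithmetic.

We call a dodecahedral manifold \emph{labelled} if its dodecahedra can be identified with $D$ so that each gluing is the identity on a face of $D$. In the closed connected case this means that we may take $\Gamma<W_D$.

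All gluings of boundary components will preserve the pentagons. If a boundary component has a free orientation--reversing involution $\varphi$ preserving its pentagons, we can \emph{fold} it by identifying $x$ with $\varphi(x)$. This gives a dodecahedral manifold and preserves orientability.

\subsection{Colourings}\label{colourings}

Denote the faces of $D$ by $N$, $S$ and $j\in\Z/10$. The face $j$ is adjacent to $j\pm1$ and $j\pm2$. The face $N$ is adjacent to the even faces, and $S$ to the odd ones. The vertices are the triples $(j-1,j,j+1)$, the triples $(N,j,j+2)$ with $j$ even, and the triples $(S,j,j+2)$ with $j$ odd. The five neighbours of a face form its \emph{ring}.

Let $G=(\Z/2)^4$ have basis $a,b,c,t$. Put $d=a+b+c$ and $x'=x+t$. We call the eight vectors
\[
a,\ b,\ c,\ d,\ a',\ b',\ c',\ d'
\]
\emph{odd}. The other eight vectors form a subgroup $G_0$. Any three distinct odd vectors are linearly independent. We also set
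\[
V=\langle a,b,c\rangle,\qquad V'=\langle a',b',c'\rangle,\qquad V_0=V\cap V'=V\cap G_0.
\]

A \emph{colouring} $\lambda$ leaves some pairwise disjoint faces of $D$ uncoloured, and assigns odd vectors to the others, with distinct vectors on adjacent faces. Let $G_\lambda$ be the span of the colours. Define
\[
X_\lambda=(D\times G_\lambda)/\!\sim,\qquad (x,g)\sim(x,g+\lambda(F))\quad\text{for $x$ in a coloured face $F$}.
\]
This is a connected, orientable, labelled dodecahedral manifold, whose boundary lies over the uncoloured faces. The group $G_\lambda$ acts on it, and the odd vectors reverse orientation. The stabiliser of a point is spanned by the colours of the faces containing it.

For $\omega\in\mathrm{Hom}(G_\lambda,\Z/2)$, let $D_\omega$ be the union of the coloured faces $F$ with $\omega(\lambda(F))=1$. The part of the cellular cochain complex of $X_\lambda$ on which each $g$ acts by $(-1)^{\omega(g)}$ is the relative complex $C^*(D,D_\omega)$. The same holds for the part $\partial_FX_\lambda$ of the boundary lying over an uncoloured face $F$. Hence, as in \cite{CP,ST},
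\begin{equation}\label{coh}
H^1(X_\lambda)=\bigoplus_\omega \widetilde H^0(D_\omega),\qquad
H^1(\partial_FX_\lambda)=\bigoplus_\omega \widetilde H^0(F\cap D_\omega),
\end{equation}
and these decompositions are compatible with restriction.

We denote a character $\omega$ by the list of odd vectors on which it equals $1$. The characters of $V$ are the empty list, $abcd$, and the six pairs. Those of $G$ are the empty and full lists, $abcd$, $a'b'c'd'$, and twelve lists consisting of a pair followed by the same or the complementary pair with primes.

\subsection{Thickenings}

Consider the tessellation of $\HH^4$ by right--angled $120$--cells. Its \emph{walls} are the hyperplanes containing facets, and two walls that meet are orthogonal. Identify a wall with the tessellated $\HH^3$. Then $\Lambda$ acts on $\HH^4$, preserving the tessellation and each side of $\HH^3$. The \emph{shadow} of a set is its orthogonal projection to $\HH^3$. The following is a form of Scott's convex hull argument \cite{Scott,ALR}.

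\begin{lemma}\label{thick}
For every $\varepsilon>0$ there is a convex $\Lambda$--invariant union $\widetilde T$ of $120$--cells such that $\widetilde T/\Lambda$ is compact, $\HH^3$ is a facet of $\widetilde T$, and the other facets are disjoint from $\HH^3$ and have shadows of diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $r>0$ and a closed half--space bounded by $\HH^3$. Let $\widetilde T$ consist of the points of this half--space that are not separated from $\HH^3$ by a wall at distance greater than $r$ from $\HH^3$. The shadow of such a wall is a ball, whose radius is bounded by a quantity tending to $0$ as $r\to\infty$. So only cocompactness needs proof.

Suppose that $x_j\in\widetilde T$ and $\mathrm{dist}(x_j,\HH^3)\to\infty$. Let $Y$ be the closed $r$--neighbourhood of $\HH^3$. Passing to a subsequence, choose symmetries $g_j$ of the tessellation with $g_jx_j\to x$. The convex sets $g_jY$ recede from $x$, so a subsequence converges to a point $\xi\in\partial\HH^4$. The $120$--cells containing $x$ form a compact convex polytope with $x$ in its interior, and one of its walls strictly separates $x$ from $\xi$. For large $j$ this wall strictly separates $g_jx_j$ from the closure of $g_jY$. This contradicts $x_j\in\widetilde T$.
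\end{proof}

For a closed dodecahedral manifold $M=\HH^3/\Gamma$, put $T(M)=\widetilde T/\Gamma$, working componentwise if $M$ is disconnected. This \emph{thickening} is a compact hyperbolic $4$--manifold with right--angled corners. It projects to $M$ and inherits an orientation from $M$. By its \emph{facets} we mean those outside $M$.

We always take $\varepsilon$ small compared with the injectivity radius of $M$. Then the facets are embedded polyhedra and no facet is adjacent to itself. Since $\widetilde T$ is $\Lambda$--invariant, an isomorphism between open sets of two manifolds lifts canonically to an isometry between the parts of the thickenings above them.

\section{A criterion for bounding}\label{criterion}

\subsection{Cobordism classes}

Let $\cC$ be the abelian group generated by the isomorphism classes $[M]$ of closed connected oriented dodecahedral manifolds, with the following relations. First, $[-M]=-[M]$. Second, $[\partial W]=0$ for each compact oriented hyperbolic $4$--manifold $W$ with totally geodesic boundary that is tessellated by $120$--cells. The class of a disjoint union is the sum of the classes. Note that $2[M]=0$ if $M$ has an orientation--reversing automorphism.

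\begin{lemma}\label{zero}
If $M$ is connected and $[M]=0$, then $M$ is the totally geodesic boundary of a compact connected oriented hyperbolic $4$--manifold tessellated by $120$--cells.
\end{lemma}

\begin{proof}
Impose only the relations $[-M']=-[M']$. The boundaries $\partial W$ then form a subgroup, because $W$ may be disconnected and its orientation may be reversed. So there is a $W$ whose boundary consists of one copy of $M$ and some pairs $M'\sqcup-M'$. Glue the members of each pair to one another, and keep the component containing $M$.
\end{proof}

The next lemma is a standard application of colourings, compare \cite{Mar}.

\begin{lemma}\label{collar}
Let $P\subset\HH^4$ be a finite volume right--angled polytope with a facet $F$ isometric to $D$. Let $M$ be closed, connected, oriented and labelled. Then $M\sqcup-M$ is the totally geodesic boundary of a connected oriented hyperbolic manifold tessellated by finitely many copies of $P$.
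\end{lemma}

\begin{proof}
Write $M=\HH^3/\Gamma$ with $\Gamma<W_D$. Let $W'$ be generated by the reflections in the facets of $P$ other than $F$. The twelve facets adjacent to $F$ generate $W_D$, and we let $m\geq1$ be the number of remaining generators. Since $W'$ is right--angled, there is an epimorphism $\pi:W'\to W_D\times(\Z/2)^m$ that is the identity on $W_D$ and sends the remaining generators to a basis of $(\Z/2)^m$.

The group $\Gamma'=\pi^{-1}(\Gamma\times0)$ preserves orientation. It is torsion--free, because each element of finite order in $W'$ is conjugate to a product of commuting generators. The quotient $(W'P)/\Gamma'$ is thus a connected oriented manifold with totally geodesic boundary. Its boundary components are indexed by $\Gamma'\backslash W'/W_D=(\Z/2)^m$. Half of them are copies of $M$, and half are copies of $-M$. Glue all but one of each kind in pairs.
\end{proof}

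Taking $P$ to be the $120$--cell and folding one boundary component, we recover the usual criterion: if a labelled $M$ has a free orientation--reversing involutive automorphism, then $[M]=0$.

\subsection{Cubes of thickenings}

Theorems \ref{C} and \ref{D} both come from the following construction. It resembles a colouring, except that the chamber is allowed to change when we cross a facet. We write $\triangle$ for symmetric difference.

\begin{prop}\label{cube}
Let $M_I$, for $I\subset\{1,\dots,k\}$, be closed oriented dodecahedral manifolds with thickenings $T_I$. Let $\cP=\cP_1\sqcup\dots\sqcup\cP_k$ be a finite set with each $\cP_i$ non--empty. Give each facet of each $T_I$ a \emph{type} in $\cP$, so that facets which meet have distinct types. Let $\partial_iT_I$ be the union of the facets with type in $\cP_i$.

Suppose that for all $I$ and $i$ there is an isometry $\theta_i$ from a neighbourhood of $\partial_iT_I$ to a neighbourhood of $\partial_iT_{I\triangle\{i\}}$, and that:
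\begin{enumerate}
\item $\theta_i$ preserves the orientation, the tessellation, and the types of all facets meeting $\partial_iT_I$;
\item $\theta_i\theta_i=\mathrm{id}$, and $\theta_i\theta_j=\theta_j\theta_i$ near $\partial_iT_I\cap\partial_jT_I$.
\end{enumerate}
Then $\sum_I(-1)^{|I|}[M_I]=0$.
\end{prop}

\begin{proof}
For $y\subset\cP$ put $I(y)=\{i: y\cap\cP_i\neq\emptyset\}$. Let $T(y)$ be a copy of $T_{I(y)}$, with its orientation multiplied by $(-1)^{|y|}$. For $p\in\cP_i$, the set $I(y\triangle\{p\})$ is either $I(y)$ or $I(y)\triangle\{i\}$. Glue the facets of type $p$ in $T(y)$ to those in $T(y\triangle\{p\})$, by the identity in the first case and by $\theta_i$ in the second. These gluings respect the orientations. Call the result $W$.

Suppose that $x\in T(y)$ lies on exactly $s$ facets, and let $J$ be the set of their types. For each $J'\subset J$, the point $x$ is identified with a point of $T(y\triangle J')$. By (2), this point does not depend on the order in which the facets are crossed: it is obtained by applying the $\theta_i$ with $i\in I(y)\triangle I(y\triangle J')$. So exactly $2^s$ right--angled corners meet at $x$, and they fit together like the orthants of $\mathbb{R}^s$. Hence $W$ is a compact oriented hyperbolic manifold, tessellated by $120$--cells, with totally geodesic boundary
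\[
\partial W=\bigsqcup_{y\subset\cP}(-1)^{|y|}M_{I(y)}.
\]
The sum of $(-1)^{|y|}$ over the non--empty subsets $y$ of $\cP_i$ is $-1$. Therefore the signed number of $y\subset\cP$ with $I(y)=I$ is exactly $(-1)^{|I|}$.
\end{proof}

\subsection{Cutting and pasting}

We prove Theorem \ref{C} in a slightly stronger form: each $K_j$ may also be a fold of $\Sigma$, in which case $X_i\cup K_j$ denotes the folded manifold.

\begin{proof}[Proof of Theorem \ref{C}]
Put $M_{ij}=X_i\cup K_j$. Choose $\rho>0$ so small that the $\rho$--neighbourhoods of $\Sigma$ in $X_0$ and $X_1$ are embedded collars. These collars are isomorphic by a map that is the identity on $\Sigma$, since an isometry between faces extends uniquely to the dodecahedra.

Define a $1$--Lipschitz function $h$ on $M_{ij}$ by $h=\min\{\rho,\mathrm{dist}(\cdot,\Sigma)\}$ on $X_i$, and $h=0$ on $K_j$. The open set $\{h<\rho\}$ does not depend on $i$, and the open set $\{h>0\}$ does not depend on $j$. Take thickenings with a common $\varepsilon<\rho/4$. Let $\theta_1$ be the identification that changes $i$ over $\{h<\rho\}$, and $\theta_2$ the one that changes $j$ over $\{h>0\}$. They commute over the collar.

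Give each facet its own type, except that facets identified by $\theta_1$ or $\theta_2$ share a type. Distinct facets of one thickening then have distinct types. Put a type in $\cP_1$ if the shadow of the facet meets $\{h\leq\rho/2\}$, and in $\cP_2$ otherwise. In the first case the facet and its neighbours lie over $\{h<\rho\}$. In the second case they lie over $\{h>0\}$. So Proposition \ref{cube} applies with $k=2$.
\end{proof}

\subsection{Finite covers}

This subsection is not needed for Theorems \ref{A} and \ref{B}.

\begin{proof}[Proof of Theorem \ref{D}]
Suppose first that the cover has prime degree $p$, and is defined by $\phi\in H^1(M;\Z/p)$. Using a handle decomposition and a fine triangulation, choose four subcomplexes $U_1,\dots,U_4$, each a disjoint union of balls, whose interiors cover $M$. Represent $\phi$ by a simplicial cocycle $\phi_i$ vanishing on $U_i$. Let $M_I\to M$ be the $p$--sheeted cover built from the cocycle $\sum_{i\in I}\phi_i$. The covers $M_I$ and $M_{I\triangle\{i\}}$ are equal over $U_i$, and these identifications commute.

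Let $\cP$ be the set of facets of $T(M)$. For small $\varepsilon$, each facet lies, together with its neighbours, over the interior of some $U_i$. Choose such an $i$ and put the facet in $\cP_i$, adding an unused type to any $\cP_i$ left empty. Pull the types back to $T(M_I)$. Proposition \ref{cube} gives
\[
g_0-4g_1+6g_2-4g_3+g_4=0,
\]
where $g_j$ is the class of the cover defined by $j\phi$. We have $g_j=p[M]$ if $p$ divides $j$, and $g_j=[M']$ otherwise. Thus $x=[M']-p[M]$ satisfies $x=0$ if $p\geq5$, $3x=0$ if $p=3$, and $8x=0$ if $p=2$.

A solvable cover is a tower of regular covers of prime degree, and a group of order prime to $6$ is solvable \cite{FT}. Both relations follow by induction. Finally, suppose that $[M']=m[M]$. The proof of Lemma \ref{zero} gives a compact oriented $4$--manifold bounded by $M'$ and some copies of $\pm M$. If $M$ bounds, we can cap off these copies.
\end{proof}

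\section{Colourings and rational homology $3$--spheres}\label{spheres}

\subsection{Sockets}

Let $\Sigma$ be the surface obtained from eight right--angled pentagons, indexed by $V$, by colouring the sides $c,a,b,a,b$ in cyclic order. It is connected and orientable, of genus $2$. The element $d$ acts freely on $\Sigma$ and reverses its orientation. By the \emph{fold} of $\Sigma$ we always mean the one given by $d$. Write
\[
H^1(\Sigma)=L^+\oplus L^-
\]
for the decomposition into the $\pm1$--eigenspaces of $d$. As in \eqref{coh}, $H^1(\Sigma)$ is the sum of four lines, with characters $ac$, $bc$, $ad$ and $bd$.

An uncoloured face is a \emph{socket} if its ring is coloured $r,p,q,p,q$ for distinct odd vectors $p,q,r$. Each boundary component over it is identified with $\Sigma$ by renaming $p,q,r$ as $a,b,c$, so that the fold is $p+q+r$. We may also interchange the roles of $p$ and $q$ and reflect the pentagon. Both identifications give the same fold, and the same subspaces $L^\pm$.

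A \emph{cap} is a connected orientable dodecahedral manifold whose boundary is identified with $\Sigma$. Up to homotopy, folding attaches the mapping cylinder of $\Sigma\to\Sigma/d$, whose first cohomology restricts isomorphically onto $L^+$.

We will glue connected pieces along copies of $\Sigma$ in the pattern of a tree. By the Mayer--Vietoris sequence, a class in $H^1$ of such a union is the same as a family of classes on the pieces that agree on the gluing surfaces.

\subsection{Three pieces}

Let $C$, $Z$ and $E$ be the manifolds defined by the following colourings, where $*$ marks an uncoloured face.
\[
\begin{array}{c|cccccccccccc}
 &N&0&1&2&3&4&5&6&7&8&9&S\\ \hline
C&*&c&b&a&*&b&d&a&c&b&d&a\\
Z&*&c&c'&a&a'&b&b'&a&a'&b&b'&*\\
E&*&c&a'&a&c&b&d&a&c&b&c'&a
\end{array}
\]
The colours of $C$ span $V$, so $C$ has $8$ dodecahedra. Those of $Z$ and $E$ span $G$, so these have $16$ each.

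Every uncoloured face is a socket. The face $N$ has fold $d$ in all three pieces. The face $3$ of $C$ has ring $5,S,1,2,4$, coloured $d,a,b,a,b$, so its fold is $c$. The face $S$ of $Z$ has fold $d'$.

The piece $C$ has two boundary components: the \emph{entry} over $N$ and the \emph{exit} over $3$. The piece $E$ has two, $\Sigma_N$ and $t\Sigma_N$, each with stabiliser $V$. The piece $Z$ has four: $\Sigma_N$ and $t\Sigma_N$ with stabiliser $V$, and $\Sigma_S$ and $t\Sigma_S$ with stabiliser $V'$.

In the tables below we list the faces in each component of $D_\omega$, with a bar between different components. Consecutive faces in a component are adjacent.

\begin{lemma}\label{pieceC}
The restrictions of $H^1(C)$ to the entry and to the exit are isomorphisms. The resulting map from $H^1(\Sigma)$ to itself interchanges $L^+$ and $L^-$.
\end{lemma}

\begin{proof}
For the six pairs, the components of $D_\omega$ are as follows.
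\[
\begin{array}{ll@{\qquad\qquad}ll}
ab:&S\,1\,2\,4\,6\,8 & cd:&0\,9\,7\,5\\
ac:&0\,2\mid S\,7\,6 & bd:&5\,4\mid 8\,9\,1\\
ad:&2\mid 6\,5\,S\,9 & bc:&7\,8\,0\,1\mid 4
\end{array}
\]
Each component meets each of the two rings in a non--empty set of consecutive faces. The other two characters contribute nothing, so \eqref{coh} gives the first claim. Each of the characters $ac,bd,ad,bc$ contains exactly one of $c$ and $d$. Hence the folds at the two ends act on $H^1(C)$ with opposite signs.
\end{proof}

\begin{lemma}\label{pieceE}
The restriction $H^1(E)\to H^1(\partial E)$ is injective. Every common eigenvector of $G_0$ in $H^1(E)$ is an eigenvector of $d$.
\end{lemma}

\begin{proof}
Apart from the empty and the full character, which contribute nothing, we have the following.
\[
\begin{array}{ll@{\qquad\qquad}ll}
abcd:&0\,2\,4\,6\,8\,7\,5\,3\,S & a'b'c'd':&1\,9\\
aba'b':&S\,1\,2\,4\,6\,8 & cdc'd':&0\,9\,7\,5\,3\\
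abc'd':&S\,9\,8\,6\,4\,2 & cda'b':&0\,1\,3\,5\,7\\
aca'c':&9\,1\,0\,2\,3\,S\,7\,6 & bdb'd':&4\,5\mid 8\\
acb'd':&0\,2\,3\,S\,7\,6 & bda'c':&4\,5\mid 8\,9\,1\\
ada'd':&2\,1\,S\,5\,6 & bcb'c':&3\,4\mid 7\,8\,9\,0\\
adb'c':&2\mid 6\,5\,S\,9 & bca'd':&7\,8\,0\,1\,3\,4
\end{array}
\]
In each of the four disconnected cases both components contain an even face, which gives injectivity. Two distinct characters agree on $G_0$ only if they are complementary, that is, in the same row. No row has two disconnected entries. So each common eigenspace of $G_0$ in $H^1(E)$ is a single summand of \eqref{coh}.
\end{proof}

\begin{lemma}\label{pieceZ}
Suppose that $x\in H^1(Z)$ restricts to an element of $L^+$ on $t\Sigma_N$ and on $\Sigma_S$, to an element of $L^-$ on $t\Sigma_S$, and to an element of $L^+\cup L^-$ on $\Sigma_N$. Then $x=0$.
\end{lemma}

\begin{proof}
Consider the following eight characters.
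\[
\begin{array}{c|ll@{\qquad\qquad}ll}
1&aca'c':&0\,1\,2\,3\mid 6\,7 & ada'd':&2\,3\mid 6\,7\\
2&acb'd':&9\,0\,2\mid 5\,6 & adb'c':&9\,1\,2\mid 5\,6\\
3&bdb'd':&8\,9\mid 4\,5 & bcb'c':&8\,9\,0\,1\mid 4\,5\\
4&bda'c':&7\,8\mid 1\,3\,4 & bca'd':&7\,8\,0\mid 3\,4
\end{array}
\]
For each of the other eight, $D_\omega$ and its intersections with $N$ and $S$ are connected or empty. Indeed, their even faces form one of the sets $\emptyset$, $\{0\}$, $\{2,4,6,8\}$ or the whole ring. Their odd faces form one of $\emptyset$, $\{1\}$, $\{3,5,7,9\}$ or the whole ring, and the two sets touch when both are non--empty.

In the table, each component meets each ring in a non--empty set of consecutive faces. Hence both restrictions
\[
H^1(\Sigma_N)\oplus H^1(t\Sigma_N)\longleftarrow H^1(Z)\longrightarrow H^1(\Sigma_S)\oplus H^1(t\Sigma_S)
\]
are isomorphisms. Let $\alpha$ be the involution of $H^1(Z)$ that corresponds to $(1,-1)$ on the left, and $\beta$ the one that corresponds to $(1,-1)$ on the right. The element $d$ preserves $\Sigma_N$ and moves $\Sigma_S$, while $d'$ does the opposite. So
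\begin{equation}\label{comm}
\alpha d=d\alpha,\qquad \alpha d'=-d'\alpha,\qquad \beta d'=d'\beta,\qquad \beta d=-d\beta.
\end{equation}

We claim that $\alpha\beta=-\beta\alpha$. On cochains over $N$, the map $\alpha$ is multiplication by $(-1)^{\nu(g)}$ on the pentagon $N\times\{g\}$, where $\nu$ is the character with kernel $V$. It therefore takes the summand of $\omega$ to that of $\omega+\nu$ by the identity of
\[
\widetilde H^0(N\cap D_\omega)=\widetilde H^0(N\cap D_{\omega+\nu}).
\]
In other words, $\alpha$ matches components with the same even faces. Likewise, $\beta$ matches components with the same odd faces.

Fix either column of the table. Let $e_i$ be the class of the indicator function of the first component in row $i$, so that the second component gives $-e_i$. Then
\[
\alpha:\ e_1\leftrightarrow e_2,\quad e_3\leftrightarrow e_4,\qquad\qquad
\beta:\ e_2\leftrightarrow e_3,\quad e_4\leftrightarrow -e_1.
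\]
These two involutions anticommute, which proves the claim.

The conditions over $S$ say that $d'\beta x=x$. Those over $N$ say that $dx=x$ or $d\alpha x=-x$. By \eqref{comm} and the claim, both $d$ and $d\alpha$ anticommute with $d'\beta$. Anticommuting involutions have no common non--zero eigenvector, so $x=0$.
\end{proof}

\subsection{The spheres}\label{assembly}

Fix $n\geq2$ and put $k=2n-3$. We assemble the pieces in three steps.

\begin{enumerate}
\item Take $k$ copies of $C$. Glue the exit of each to the entry of the next, and fold the last exit. This gives a cap $K$.
\item In $Z$, fold $t\Sigma_N$ and $\Sigma_S$, and attach $K$ to $t\Sigma_S$. This gives a cap $B$ with boundary $\Sigma_N$.
\item Attach one copy of $B$ to $\Sigma_N\subset E$, matching the pentagons $N\times\{g\}$ for $g\in V$. Attach a second copy to $t\Sigma_N$ by the same map followed by $t$. Call the result $M$.
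\end{enumerate}

At the entry of each copy of $C$ we may use either of the two identifications with $\Sigma$. Every gluing intertwines the group actions on the two sides, up to renaming colours. Hence the action of $V$ on $\Sigma$ extends to $K$. The group $V_0$ preserves all four boundary components of $Z$, so it acts on $B$. Consequently $G_0=V_0\oplus\langle t\rangle$ acts on $M$, with $t$ exchanging the two copies of $B$.

\begin{prop}\label{RHS}
The manifold $M$ is a labelled rational homology $3$--sphere made of $32n$ dodecahedra.
\end{prop}

\begin{proof}
The pieces are glued along a tree, so $M$ is closed, connected and orientable. It has $16+2(16+8k)=32n$ dodecahedra. Each gluing applies a single isometry between two faces of $D$ to eight pentagons, and this isometry extends to a symmetry of $D$. Moving outwards along the tree, we can relabel the pieces so that all gluings become identities. So $M$ is labelled.

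Since $k$ is odd, Lemma \ref{pieceC} shows that $H^1(K)$ restricts isomorphically onto $L^-$. Lemma \ref{pieceZ} now has the following consequence:
\begin{equation}\label{generic}
\text{a class in $H^1(B)$ whose restriction to $\partial B$ lies in $L^+\cup L^-$ is zero.}
\end{equation}
Indeed, such a class vanishes on $Z$, and then on $K$ and on the folds by injectivity.

The space $H^1(M)$ is spanned by common eigenvectors of $G_0$. Let $x$ be one of them. By Lemma \ref{pieceE}, its restriction to $E$ is zero or an eigenvector of $d$. So its restrictions to $\Sigma_N$ and $t\Sigma_N$ lie in $L^+\cup L^-$. By \eqref{generic}, $x$ vanishes on both copies of $B$. It then vanishes on $\partial E$, and hence on $E$ by Lemma \ref{pieceE}. Thus $H^1(M)=0$, and Poincar\'e duality finishes the proof.
\end{proof}

\section{Bounding compact hyperbolic $4$--manifolds}

\subsection{The cobordism class of $M$}

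\begin{lemma}\label{delta}
For every cap $A$ there is an element $\delta(A)\in\cC$ with the following property: replacing a fold of $\Sigma$ by $A$ changes the class of any closed oriented dodecahedral manifold by $\pm\delta(A)$. If the action of $V$ on $\Sigma$ extends to $A$, then $2\delta(A)=0$.
\end{lemma}

\begin{proof}
Let $O$ denote the fold. By Theorem \ref{C}, in the form proved in \S\ref{criterion}, the difference $[X\cup A]-[X\cup O]$ is the same for all $X$ that induce a given orientation on $\partial X=\Sigma$. It changes sign with that orientation. This defines $\delta(A)$.

If $V$ acts on $A$, take $X$ to be a second copy of $A$. Then $d$ is an orientation--reversing automorphism of both $X\cup A$ and $X\cup O$. So both classes are killed by $2$.
\end{proof}

\begin{prop}\label{null}
We have $[M]=0$.
\end{prop}

\begin{proof}
Let $M_0$ be obtained from $E$ by folding both boundary components. This is the manifold defined by the colouring of $E$ with the face $N$ coloured $d$.

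We check that $d'$ acts freely on $M_0$. An odd vector in the stabiliser of a point is a colour, or the sum of the three colours at a vertex. The only primed colours are $a'$ and $c'$, on the faces $1$ and $9$. A vertex sum is primed only when exactly one of these two faces is present. This happens at
\[
(0,1,2),\quad(1,2,3),\quad(S,1,3),\quad(8,9,0),\quad(7,8,9),\quad(S,7,9),
\]
where the sums are $c',c',c',b',b',a'$. So $d'$ is a free orientation--reversing involution, and $[M_0]=0$ by Lemma \ref{collar}.

Let $B_0$ be the cap obtained from $Z$ by folding the three boundary components other than $\Sigma_N$. The group $V$ acts on both $B_0$ and $K$, so $2\delta(B_0)=2\delta(K)=0$. The cap $B$ arises from $B_0$ by replacing a fold by $K$. Hence $\delta(B)=\delta(B_0)\pm\delta(K)$, and $2\delta(B)=0$.

Finally, $M$ arises from $M_0$ by replacing two folds by $B$. Therefore
\[
[M]=[M_0]\pm\delta(B)\pm\delta(B)=0.\qedhere
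\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{RHS} and \ref{null} and Lemma \ref{zero}, the arithmetic rational homology sphere $M$ bounds a compact connected oriented manifold $W$. Apply Lemma \ref{collar} to the $120$--cell, and attach a chain of $j$ copies of the resulting cobordism to $W$. The volume grows with $j$, so we get infinitely many fillings.

It remains to count the spheres. Choosing the identification at the entry of each of the first $k-1$ copies of $C$ gives $2^{k-1}=4^{n-2}$ manifolds $M_w$. Fix a base flag in a dodecahedron of $E$. It determines a subgroup $\Gamma_w<\Lambda$ of index $120\cdot32n$ with $M_w=\HH^3/\Gamma_w$.

These subgroups are distinct. Indeed, suppose that $\Gamma_w=\Gamma_{w'}$, and that $w$ and $w'$ first differ at the $i$--th copy of $C$. There is an isomorphism $M_w\to M_{w'}$ preserving the base flag. It is the identity on the common part up to the entry of that copy, so it matches the eight dodecahedra just beyond the entry. Their faces that lead outside these eight dodecahedra are exactly the entry and exit faces. But the two identifications put the exit in different positions, the face $3$ and its mirror image $7$. This is a contradiction.

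All the $\Gamma_w$ contain the same subgroup $\Delta=\pi_1(E)$. It is finitely generated and non--elementary, so it has finite centraliser in $\mathrm{Isom}(\HH^3)$. We claim that the isometries $g$ with $g\Delta g^{-1}<\Lambda$ form finitely many cosets $\Lambda g_1,\dots,\Lambda g_s$. As $\Lambda$ is cocompact, we may assume that $g$ lies in a fixed compact set. By discreteness, there are then finitely many possibilities for the conjugates of the generators of $\Delta$. These determine $g$ up to the centraliser, which proves the claim.

If $M_{w'}$ is isometric to $M_w$, then $g\Gamma_{w'}g^{-1}=\Gamma_w$ for some such $g$. So $\Gamma_{w'}$ is the conjugate by some $g_i^{-1}$ of a $\Lambda$--conjugate of $\Gamma_w$. For given $w$ this leaves at most $3840\,sn$ possibilities, and $s$ does not depend on $n$. Hence there are at least $4^{n-2}/(3840\,sn)$ isometry classes.
\end{proof}

\begin{rem}
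The smallest of our spheres has $64$ dodecahedra and volume about $275.6$. The double of $W$ is tessellated by $120$--cells. It is thus a closed orientable arithmetic hyperbolic $4$--manifold in which $M$ is a separating totally geodesic hypersurface.
\end{rem}

\subsection{A parity obstruction}\label{parity}

The following observation explains the shape of the construction.

\begin{prop}
If a rational homology sphere $M$ is the totally geodesic boundary of a compact connected oriented hyperbolic $4$--manifold $W$, then $\chi(W)\equiv\eta(M)+1\pmod 2$.
\end{prop}

\begin{proof}
Duality gives $b_3(W)=b_1(W)$ and shows that the intersection form is non--degenerate. So $\chi(W)\equiv1+b_2(W)\equiv1+\sigma(W)\pmod 2$. By \cite{LR1}, $\sigma(W)=-\eta(M)$.
\end{proof}

An orientable manifold defined by a colouring has an orientation--reversing isometry, so its $\eta$--invariant is zero. If it is a rational homology sphere, as in \cite[\S 7]{FKR}, then each compact orientable filling has odd Euler characteristic. However, a manifold made of $m$ right--angled $120$--cells has $\chi=17m/2$, and a colouring of a polytope made of $120$--cells gives $m$ divisible by $16$. The piece $Z$ serves to break the reflection symmetry. Its two sockets have stabilisers $V$ and $V'$, which share no odd vector.

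\section{Bounding cusped hyperbolic $4$--manifolds}

\begin{lemma}\label{Q}
There is a non--compact finite volume right--angled polytope $Q\subset\HH^4$ with a facet isometric to $D$.
\end{lemma}

\begin{proof}
We use one of Kaplinskaja's prisms \cite{Kap}. Take unit vectors $r_1,\dots,r_5$ whose Coxeter diagram has edges $r_1r_2$, $r_2r_3$, $r_3r_4$, $r_3r_5$, with labels $5,3,4,3$. Deleting $r_1$, $r_2$, $r_3$, $r_4$ or $r_5$ leaves, respectively,
\[
\widetilde B_3,\qquad A_1\times B_3,\qquad I_2(5)\times A_1\times A_1,\qquad H_4,\qquad [5,3,4].
\]
Because of the last two subdiagrams, the Gram matrix has signature $(4,1)$.

Let $f$ be the unit vector orthogonal to $r_1,\dots,r_4$ with $\langle f,r_5\rangle<0$. The projection of $r_5$ to $f^\perp$ is non--zero and orthogonal to $r_1,r_2,r_4$. It represents a vertex of the compact tetrahedron $[5,3,4]$, so it is timelike. Hence $\langle f,r_5\rangle<-1$, and the six vectors define a Coxeter polytope.

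In its diagram, every elliptic subdiagram of rank $3$ extends in exactly two ways to an elliptic subdiagram of rank $4$ or to $\widetilde B_3$. By Vinberg's criterion \cite{Vin} the polytope has finite volume. It has one ideal vertex, and its facet $f$ is the tetrahedron $[5,3,4]$.

Let $Q$ be the union of its images under the finite group $H_4$ generated by the reflections in $r_1,r_2,r_3,r_5$. The facet $r_4$ meets $r_3$ at angle $\pi/4$. All other angles involving $r_4$ or $f$ are right. So $Q$ is convex and right--angled. Its facet containing $f$ consists of the $120$ images of the tetrahedron under the reflections in $r_1,r_2,r_3$, and these form a copy of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be one of the spheres of \S\ref{assembly}, and let $W$ be a compact oriented filling. Since $M$ is labelled, Lemmas \ref{collar} and \ref{Q} give a connected oriented finite volume manifold $Y$ with totally geodesic boundary $M\sqcup-M$. It has cusps, because $Q$ has ideal vertices. Attach a chain of $j\geq1$ copies of $Y$ to $W$. The result is a cusped orientable hyperbolic $4$--manifold with boundary $M$, and different values of $j$ give different volumes.
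\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} I. Agol, D. D. Long, A. W. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. 153 (2001), 599--621.

\bibitem{CP} S. Choi, H. Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. 29 (2017), 543--553.

\bibitem{CK} M. Chu, A. Kolpakov, \emph{A hyperbolic counterpart to Rokhlin's cobordism theorem}, Int. Math. Res. Not. (2022), no. 4, 2460--2483.

\bibitem{DJ} M. W. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{FT} W. Feit, J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963), 775--1029.

\bibitem{FKR} L. Ferrari, A. Kolpakov, A. W. Reid, \emph{Infinitely many arithmetic hyperbolic rational homology $3$--spheres that bound geometrically}, arXiv:2203.01997.

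\bibitem{Kap} I. M. Kaplinskaja, \emph{Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes 15 (1974), 88--91.

\bibitem{KKNO} U. Karras, M. Kreck, W. D. Neumann, E. Ossa, \emph{Cutting and pasting of manifolds; SK--groups}, Publish or Perish, 1973.

\bibitem{KMT} A. Kolpakov, B. Martelli, S. Tschantz, \emph{Some hyperbolic three--manifolds that bound geometrically}, Proc. Amer. Math. Soc. 143 (2015), 4103--4111; erratum, 144 (2016), 3647--3648.

\bibitem{KRS} A. Kolpakov, A. W. Reid, L. Slavich, \emph{Embedding arithmetic hyperbolic manifolds}, Math. Res. Lett. 25 (2018), 1305--1328.

\bibitem{LR1} D. D. Long, A. W. Reid, \emph{On the geometric boundaries of hyperbolic $4$--manifolds}, Geom. Topol. 4 (2000), 171--178.

\bibitem{LR2} D. D. Long, A. W. Reid, \emph{Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett. 8 (2001), 443--455.

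\bibitem{MZ} J. Ma, F. Zheng, \emph{Geometrically bounding $3$--manifolds, volume and Betti numbers}, Algebr. Geom. Topol. 23 (2023); arXiv:1704.02889.

\bibitem{MR} C. Maclachlan, A. W. Reid, \emph{The arithmetic of hyperbolic $3$--manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{Mar} B. Martelli, \emph{Hyperbolic three--manifolds that embed geodesically}, arXiv:1510.06325.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{ST} A. Suciu, A. Trevisan, \emph{Real toric varieties and abelian covers of generalized Davis--Januszkiewicz spaces}, preprint, 2012.

\bibitem{Vin} \`E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\end{thebibliography}

\end{document}
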